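\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\exptn}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tf}{\tilde f}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Persistence of heavy-tailed sample averages:\\ exact asymptotics and the number of big jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n$ be the probability that the sample average of a centered heavy-tailed random walk in $\R^d$ spends its first $n$ steps in a convex body $A$ that avoids the origin. Bhattacharya, Palmowski and Zwart found the leading term of $\log P_n$. For steps whose tail approaches a power law at a polynomial rate, we find the asymptotics of $P_n$ itself, up to a factor $1+o(1)$, for every $d$ and every $A$. Apart from a positive periodic factor, the answer is an elementary function of $n$ for intervals, polytopes and smooth positively curved bodies. We also determine the number of big jumps of a persistent path up to a tight error.
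\end{abstract}

\section{Introduction}

We study how long the running mean of a heavy-tailed random walk can be held away from its limit. Let $X,X_1,X_2,\ldots$ be i.i.d.\ vectors in $\R^d$, $d\ge1$, and put $S_0=0$ and $S_k=X_1+\dots+X_k$. Let $A\subset\R^d\setminus\{0\}$ be compact and convex, with interior $A^\circ\neq\emptyset$. Throughout, $\alpha>1$ and
\begin{equation}\label{standing}
\exptn X=0,\qquad \prob(X\in A^\circ)>0,\qquad \exptn|X|^{\alpha'}<\infty\quad\text{for }0<\alpha'<\alpha .
\end{equation}
The exit time and the persistence probability are
\[
T=\min\{k\ge1:S_k\notin kA\},\qquad P_n=\prob(T>n).
\]
Bhattacharya, Palmowski and Zwart \cite{BPZ} considered regularly varying steps of index $\alpha$, with a positive angular density if $d\geq2$, and proved that
\begin{equation}\label{log}
\log P_n\sim-\frac{\alpha-1}{2\log r}(\log n)^2,\qquad r=\max\{s\ge1:A\cap sA\ne\emptyset\}.
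\end{equation}
To our knowledge this is the sharpest result available. It leaves a factor $\exp(o((\log n)^2))$ undetermined, and the purpose of this paper is to identify that factor. For instance, if $d=1$, $A=[a,b]$ with $0<a<b$, and $\prob(X>x)=c_+x^{-\alpha}(1+O(x^{-\epsilon}))$, we prove that
\[
P_n\sim\Psi_1(\kappa_n)\,(\log n)^{\chi}\,n^{2/\log r}\,r^{-(\alpha-1)\kappa_n(\kappa_n-1)/2},
\qquad
\kappa_n=\log_rn+\frac1{\alpha-1}\log_r\frac{(\log_rn)^2}{\Lambda}.
\]
Here $r=b/a$, the constants $\Lambda$ and $\chi$ are explicit, and $\Psi_1$ is continuous, positive and $1$-periodic. Given $T>n$, the number of big jumps differs from $\kappa_n$ by a tight random variable. In higher dimensions the shape of $A$, which enters \eqref{log} only through $r$, already affects the term of order $\log n\log\log n$ in $\log P_n$.

Persistence problems are surveyed in \cite{AS,BMS}. Exact asymptotics are known in a number of cases with polynomial decay, such as random walks in cones \cite{DW}. Sample-path large deviations for regularly varying walks cover events produced by one big jump \cite{HLMS} or by a fixed number of them \cite{RBZ}. Here the number of jumps is unbounded, so the relative errors made at the individual jumps have to be summable. Formulas of the above shape are classical in another setting: they occur in de Bruijn's solution of Mahler's partition problem \cite{dB} and in the theory of the pantograph equation \cite{KM}. We do not use those results, but they suggested the form of the answer.

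The following heuristic explains the correction terms. The path proposed in \cite{BPZ} is a staircase, each stair of which multiplies the lifetime by $r$. If the $j$-th stair falls short by a fraction $u$, then the first $j$ jumps must all be larger by a factor of about $1+u$, at a cost of about $e^{-(\alpha-1)ju}$. The time and the landing point of the $j$-th jump are therefore fixed to relative accuracy $1/j$, which for $d=1$ and $N$ jumps gives a factor $(N!)^{-2}$. The shortfalls have summable variances, so the position of the staircase on the logarithmic time axis is never forgotten. This leaves room for a periodic factor.

The proof does not follow the whole staircase. We weight the law of the walk by $T^p$ and remove only the last big jump. This relates the weights $T^p$ and $T^{p-\alpha+1}$ through an explicit positive operator, with an error that is exponentially small in $p$. Iteration gives a local limit theorem for $\log T$ under the weighted law, from which $P_n$ can be read off.

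Section~\ref{sec:main} contains the statements. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:proof}. Section~\ref{sec:rest} proves the auxiliary results and derives the consequences of Theorem~\ref{thm:main}.

\section{Main results}\label{sec:main}

Write $\beta=\alpha-1$ and $h=\log r$. By the maximality of $r$, the convex sets $A^\circ$ and $rA$ are disjoint. Hence some linear form $\ell$ satisfies $\min_A\ell<\max_A\ell\le r\min_A\ell$. This forces $\min_A\ell>0$. Since $A$ meets $rA$, we can normalize $\ell$ so that
\begin{equation}\label{ell}
\ell(A)=[1,r].
\end{equation}
The set $F=A\cap r^{-1}A$ is non-empty, compact and convex, and $\ell=1$ on $F$. An optimal jump takes the sample average from $F$ to $rF$. The set $rF-F$ of these jumps lies in $\{\ell=r-1\}$, so it avoids the origin.

For $z$ in the cone $\cC=\bigcup_{t>0}tA$, define
\[
\{t>0:z\in tA\}=[\sigma(z),\tau(z)],\qquad \hat z=z/\tau(z).
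\]
Both $\sigma$ and $\tau$ are homogeneous of degree one, $\sigma$ is convex, $\tau$ is concave, and $\tau\le\ell\le r\sigma$. Our hypothesis on the tail concerns only directions close to those of the optimal jumps.

\medskip
\noindent\textbf{Assumption (H).} There are $\epsilon_0>0$, an open cone $U\subset\R^d\setminus\{0\}$ containing $rF-F$, and a locally Lipschitz function $f:U\to(0,\infty)$, homogeneous of degree $-\alpha-d$, such that
\[
x^\alpha\,\prob(X\in xB)=\int_Bf(z)\,dz+O(x^{-\epsilon_0}),\qquad x\to\infty,
\]
uniformly over the cubes $B=\prod_i(u_i,u_i+s]$ contained in any fixed compact subset of $U$.
\medskip

Assumption (H) holds if $X$ has a density, or a mass function on $\mathbb Z^d$, of the form $f(z)(1+O(|z|^{-\epsilon}))$ at infinity. This covers multivariate Student laws, isotropic stable laws with $1<\alpha<2$ and centered Pareto laws.

Fix $z_0\in F$. Fix also a Lipschitz function $\tf$ on $\R^d$, bounded above and away from zero, that equals $f$ near $rF-F$. Set $Z_0=1$ and
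\begin{equation}\label{ZN}
Z_N=\int_{\cC^N}\prod_{j=1}^N\tau(z_j)^{\beta j}\,(1-\sigma(z_j))_+\,\tf(z_j-\hat z_{j-1})\,dz_1\cdots dz_N,
\qquad t_N=\Big(\frac{Z_N}{Z_{N-1}}\Big)^{1/\beta}.
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{standing} and {\rm(H)}. Then $t_{N+1}/t_N\to r$, and there is a continuous $1$-periodic function $\Psi:\R\to(0,\infty)$ such that
\begin{equation}\label{main}
\prob(T>t)\sim\Psi(y)\,r^{\beta y(1-y)/2}\,\frac{Z_N}{N\,t^{\beta N}},\qquad t=t_Nr^y,
\end{equation}
as $N\to\infty$, uniformly for $y$ in compact sets. In particular, \eqref{main} gives $P_n$ up to a factor $1+o(1)$ on taking $t=n$ and $N=N(n):=\max\{N:t_N\le n\}$.
\end{thm}

The second term of $\log P_n$ has a geometric description that needs no regularity of $\partial A$. Let
\[
V(u)=\operatorname{Leb}\{z\in A:\tau(z)\ge r-u\},\qquad u>0.
\]
For $u\le r-1$ this is the volume of $A\cap(r-u)A$.

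\begin{cor}\label{cor:volume}
Under the assumptions of Theorem~\ref{thm:main},
\[
\log P_n=-\frac{\beta}{2h}(\log n)^2-\frac{\log n}{h}\,\log\frac{\log n}{V(1/\log n)}+O(\log n).
\]
\end{cor}

For the usual classes of convex bodies, the integral $Z_N$ can be eliminated.

\begin{thm}\label{thm:explicit}
Assume \eqref{standing} and {\rm(H)} with $f\in C^\infty(U)$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $A$ is a polytope. In this case put $\gamma=d+1-\dim F$.
\item[(b)] $d\ge2$, and $\partial A$ is $C^\infty$ with positive Gaussian curvature. In this case put $\gamma=(d+3)/2$.
\end{enumerate}
Then there are constants $\Lambda>0$ and $\chi\in\R$, depending only on $A$ and $f$, and a positive multiple $\Psi_1$ of $\Psi$, such that
\begin{equation}\label{explicit}
P_n\sim\Psi_1(\kappa_n)\,(\log n)^\chi\,n^{\gamma/h}\,r^{-\beta\kappa_n(\kappa_n-1)/2},
\qquad
\kappa_n=\log_rn+\frac1\beta\log_r\frac{(\log_rn)^\gamma}{\Lambda}.
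\end{equation}
Moreover $N(n)=\kappa_n+O(1)$.
\end{thm}

In this theorem $\tf$ is taken smooth and constant outside a compact set. The constants $\Lambda$ and $\chi$ are given in \eqref{constants}.

\begin{remark}
The function $\Psi$ is constructed as a limit. We have no closed form for it, and we do not decide for which laws it is constant.
\end{remark}

\begin{remark}
By \eqref{ell}, the bound on the exponent in \eqref{log} obtained by projecting onto a line is attained for every $A$. This includes all rectangles, contrary to a remark in \cite[Section~2.1]{BPZ}. Projection loses information at the next order as soon as $\gamma>2$.
\end{remark}

\subsection{The one-dimensional case}

\begin{cor}\label{cor:one}
Let $d=1$ and $A=[a,b]$ with $0<a<b$. Assume \eqref{standing} and $\prob(X>x)=c_+x^{-\alpha}(1+O(x^{-\epsilon}))$ for some $c_+,\epsilon>0$. Then \eqref{explicit} holds with
\[
r=\frac ba,\qquad\gamma=2,\qquad\Lambda=\frac{\alpha c_+b}{(\alpha-1)^2(b-a)^{\alpha+1}},\qquad
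\chi=\frac1{\alpha-1}\Big(\frac{2(\alpha+1)b}{b-a}-3\Big)-2 .
\]
\end{cor}

\subsection{The number of big jumps}

Fix $0<\delta_0<\dist(0,rF-F)$ and let $\cN_k=\#\{i\le k:|X_i|>\delta_0i\}$.

\begin{thm}\label{thm:jumps}
Assume \eqref{standing} and {\rm(H)}. Under $\prob(\,\cdot\mid T>n)$, as $n\to\infty$, the variables $\cN_n-N(n)$ are tight, and $\beta(\log_rn)(T-n)/n$ converges in law to a standard exponential variable.
\end{thm}

In the setting of Theorem~\ref{thm:explicit}, a persistent path therefore makes $\log_rn+(\gamma/\beta)\log_r\log n$ big jumps, up to a tight error.

\subsection{Tails without a rate of convergence}

Near the optimal directions, (H) asks for more than regular variation: it prescribes a rate and excludes slowly varying factors such as $\log x$. Our proof starts from \eqref{log}, which holds under less than regular variation. Let $\mathcal H$ be the cone of all $z\ne0$ such that $\prob(|X/x-z|<\epsilon)\ge x^{-\alpha-o(1)}$ as $x\to\infty$, for every $\epsilon>0$.

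\begin{propn}\label{prop:log}
Assume \eqref{standing}. Suppose that for each $\lambda\in(1,r)$ there is $z\in\mathcal H$ with $z,\lambda z\in A^\circ$. Then \eqref{log} holds. The condition on $\mathcal H$ follows from {\rm(H)}.
\end{propn}

This contains Theorems~2.1 and~2.3 of \cite{BPZ}. Its proof is a short version of their blocking argument.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The letters $c,C$ denote positive constants that may change from line to line. They never depend on the indices $j,J,k,N,p$ or on test functions, and $\asymp$ denotes two-sided bounds with such constants. We write $\|g\|$ for the supremum norm of $g$ plus its Lipschitz constant.

Given $\eta>0$, call the walk \emph{$t$-flat} on an interval $I$ if $|S_i-S_{i'}|\le t^{1-\eta}$ for all integers $i,i'\in I$. Call it \emph{nearly $t$-flat} on $I$ if, for some integer $k$, it is $t$-flat on both $I\cap(-\infty,k)$ and $I\cap[k,\infty)$. These events depend only on the increments inside $I$. The next two lemmas and Proposition~\ref{prop:log} are proved in Subsection~\ref{sec:aux}, independently of the rest of this section.

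\begin{lemma}\label{lem:flat}
Let $\eta>0$ be small enough, put $\beta_\eta=\beta-3\alpha\eta$, and fix $C_0>0$. For all large $t$ and all intervals $I\subset[0,C_0t]$,
\[
\prob(\text{not $t$-flat on }I)\le t^{-\beta_\eta},\qquad
\prob(\text{not nearly $t$-flat on }I)\le t^{-2\beta_\eta}.
\]
\end{lemma}

Put $\omega_j(z)=\tau(z)^{\beta j}(1-\sigma(z))_+$ and $w_j=\int_\cC\omega_j(z)\,dz$. Let $q_j$ be the probability measure with density $\omega_j/w_j$. The shortfall $D(z)=\log(r/\tau(z))$ is non-negative $q_j$-almost surely.

\begin{lemma}\label{lem:weights}
We have $V(su)\le s^dV(u)$ for $s\ge1$, and
\[
w_j\asymp r^{\beta j}\,\frac{V(1/j)}j,\qquad
cj^{-d-1}\le r^{-\beta j}w_j\le C,\qquad
q_j(D^2)\le C\,\frac{\log^2(j+1)}{j^2}.
\]
\end{lemma}

\subsection{The walk weighted by a power of the exit time}

Let $M(p)=\exptn T^p=p\int_\R e^{px}\prob(T>e^x)\,dx$. Proposition~\ref{prop:log} and Laplace's principle give
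\begin{equation}\label{logM}
\log M(p)\sim\max_x\Big(px-\frac{\beta x^2}{2h}\Big)=\frac{hp^2}{2\beta},\qquad p\to\infty .
\end{equation}
Fix $u>0$. Since $\log M$ is convex, its slope over $[p-u,p]$ lies between its slopes over $[(1-\epsilon)p,p]$ and $[p,(1+\epsilon)p]$ for large $p$. Letting $p\to\infty$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{ratio}
M(p-u)=M(p)\,r^{-up/\beta+o(p)}.
\end{equation}

We now fix some parameters. Let $F_\delta$ be the closed $\delta$-neighbourhood of $F$. Choose $\delta$ so small that, on a neighbourhood of $rF_\delta-F_\delta$ contained in $U$, we have $\tf=f$ and $|z|>\delta_0$. By compactness,
\begin{equation}\label{compact}
\dist(z,F)\to0\quad\text{as}\quad\dist(z,A)+\dist(rz,A)\to0 .
\end{equation}
Hence the convex set $W=A\cap rF_\delta$ satisfies, for some $r_0\in(1,r)$,
\begin{equation}\label{r0}
\tau\le r_0\quad\text{on }A\setminus W .
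\end{equation}
Next take $\lambda\in(\sqrt r,r)$ close to $r$, as specified in the proof below, and then $\eta$ so small that $\lambda<r^{\beta_\eta/\beta}$. Let $\cG$ be the event that the walk is $(T/r^2)$-flat on $[T/\lambda,2rT]$ and nearly $(T/r^2)$-flat on $[T/\lambda^2,2rT]$. Write $\Theta=S_{T-1}/T$.

\begin{lemma}\label{lem:good}
{\rm(i)} $\exptn[T^p;\cG^c]\le Ce^{-cp}M(p)$.

{\rm(ii)} On $\cG$, if $T$ exceeds a suitable constant, there is $k\in[T/r^2,T)$ such that the walk is $k$-flat on $[k,2rk]$ and the points $S_{k-1}/k$, $S_k/(rk)$ and $\Theta$ lie in $F_{\delta/2}$.
\end{lemma}

\begin{proof}
(i) On $\{t<T\le2t\}\cap\cG^c$, the walk is not $(t/r^2)$-flat on $[t/\lambda,4rt]$ or not nearly $(t/r^2)$-flat on $[t/\lambda^2,4rt]$. By independence and Lemma~\ref{lem:flat}, for large $t$,
\[
\prob(t<T\le2t,\ \cG^c)\le C\sum_{i=1}^2t^{-i\beta_\eta}\,\prob(T>t/\lambda^i).
\]
Since $T^p\le2\int_{T/2}^Tpt^{p-1}dt$ for $p\ge1$, it follows for large $p$ that
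\[
\exptn[T^p;\cG^c]\le C^p+C\sum_{i=1}^2\lambda^{ip}M(p-i\beta_\eta).
\]
Now use \eqref{logM}, \eqref{ratio} and $\lambda<r^{\beta_\eta/\beta}$.

(ii) Let $m=\lceil T/\lambda^2\rceil$, and let $k$ be a splitting index in the definition of near flatness. By \eqref{ell}, $\ell(S_{T-1}-S_m)\ge T-1-rm\ge cT$. So for large $T$ we have $m<k<T$ and $|X_k|\ge cT$. In particular the walk is $k$-flat on $[k,2rk]$, and
\[
S_{k-1}=S_m+o(T),\qquad S_k=S_{T-1}+o(T).
\]
Flatness on $[T/\lambda,2rT]$ forces $k-1<T/\lambda$. On the other hand $rk\ge\ell(S_k)\ge T-o(T)$. Up to $o(1)$, therefore, $T/k\in[\lambda,r]$ and $k/m\in[\lambda^2/r,\lambda]$. The averages at the times $m$, $k-1$, $k$ and $T-1$ all lie in $A$. So each of the three points $z$ in the statement satisfies
\[
\dist(z,A)+\dist(rz,A)\le C(r-\lambda)+o(1),
\]
with $C$ depending only on $A$. By \eqref{compact}, it suffices to take $\lambda$ close enough to $r$.
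\end{proof}

\subsection{Removing the last jump}

For a bounded function $g$ on $\R\times\R^d$ and a set $Y\subset\mathbb Z$, define
\begin{align*}
\pi_j^Y(g)&=\exptn\big[T^{\beta j}g(\log T,\Theta);\ \cN_{T-1}-j\in Y\big],\qquad \pi_j=\pi_j^{\mathbb Z},\\
K_jg(x,\theta)&=\int_\cC\omega_j(z)\,\tf(z-\theta)\,g(x+\log\tau(z),\hat z)\,dz .
\end{align*}
Sets $Y\neq\mathbb Z$ are needed only for Theorem~\ref{thm:jumps}.

\begin{propn}\label{prop:step}
For all $j\ge1$, all $Y\subset\mathbb Z$ and all bounded Lipschitz $g$,
\[
|\pi_j^Y(g)-\pi_{j-1}^Y(K_jg)|\le Ce^{-cj}M(\beta j)\,\|g\|,
\]
with constants independent of $Y$.
\end{propn}

\begin{proof}
We may assume that $\|g\|\le1$ and that $p=\beta j$ is large. Call a quantity \emph{negligible} if it is $O(e^{-cp}M(p))$ for some $c>0$. Put $k_p=r^{p/(4\beta)}$. By \eqref{logM} and \eqref{ratio}, for any $c,C>0$,
\begin{equation}\label{negl}
(Ck_p)^p\quad\text{and}\quad e^{-cp}r^pM(p-\beta)\quad\text{are negligible.}
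\end{equation}
Note also that $pk^{-c}$ is exponentially small in $p$, uniformly in $k\ge k_p$.

\medskip\noindent\textbf{Step 1.} (The time of the last jump.) For $k\ge k_p$ let
\[
E_k=\{T\ge k,\ S_{k-1}/k\in F_\delta,\ S_k/k\in W,\ \text{the walk is $k$-flat on }[k,2rk]\}.
\]
On $E_k$, \eqref{ell} gives $k<T\le rk+Ck^{1-\eta}$, so that $T^p\le C(rk)^p$. Also $|X_k|>\delta_0k$, whereas $|X_i|\le k^{1-\eta}\le\delta_0i$ for $k<i\le T$. Hence the events $E_k$ are disjoint, and $\cN_{T-1}=\cN_{k-1}+1$ on $E_k$. By Lemma~\ref{lem:good}(ii), their union contains $\cG\cap\{T\ge r^2k_p\}$. By Lemma~\ref{lem:good}(i) and \eqref{negl}, $\pi_j^Y(g)$ differs negligibly from
\begin{equation}\label{sumk}
\sum_{k\ge k_p}\exptn\big[T^pg(\log T,\Theta);\ E_k,\ \cN_{k-1}-(j-1)\in Y\big].
\end{equation}

\medskip\noindent\textbf{Step 2.} (Integrating over the jump.) Condition on $X_1,\dots,X_{k-1}$, with $T\ge k$ and $\theta=S_{k-1}/k\in F_\delta$. Denote the conditional law by $\prob'$, and write $z=S_k/k=\theta+X_k/k$.

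Approximate a convex Borel set $B\subset W$ from inside and outside by cubes of a grid of mesh $\Delta$. There are $O(\Delta^{-d})$ cubes, and those meeting $\partial B$ have total volume $O(\Delta)$. Take $\Delta=k^{-\epsilon_1}$ with $\epsilon_1=\epsilon_0/(d+1)$. Then (H) gives
\begin{equation}\label{convex}
k^\alpha\,\prob'(z\in B)=\int_B\tf(w-\theta)\,dw+O(k^{-\epsilon_1}),
\end{equation}
uniformly in $B$ and $\theta$.

Put $\zeta=k^{-\eta/2}$, and call $z$ \emph{deep} if the closed ball of radius $\zeta$ around $z$ lies in $A$. The deep points form a convex set whose complement in $A$ has volume $O(\zeta)$. By \eqref{convex}, the probability that $z$ lies in $W$ and is not deep is $O(k^{-\alpha-c})$. By Lemma~\ref{lem:flat}, the same bound holds for the probability that $z\in W$ and the walk is not $k$-flat on $[k,2rk]$.

If $z$ is deep and $|\xi|\le\zeta^2$, then $z+\xi$ and $z\pm\xi/\zeta$ lie in $A$. Apply the concavity and homogeneity of $\tau$ to the identities
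\[
z+\xi=(1-\zeta)z+\zeta(z+\xi/\zeta),\qquad(1+\zeta)z=(z+\xi)+\zeta(z-\xi/\zeta).
\]
This gives $|\tau(z+\xi)/\tau(z)-1|\le\zeta$. So on $E_k$ with $z$ deep we have $\sigma(S_i)\le k$ and $\tau(S_i)=k\tau(z)(1+O(\zeta))$ for $k\le i\le2rk$. Consequently
\[
T=k\tau(z)(1+O(\zeta)),\qquad\Theta=\hat z+O(\zeta).
\]
With $\Phi(z)=\tau(z)^pg(\log(k\tau(z)),\hat z)$, we conclude that
\[
\exptn'[T^pg(\log T,\Theta);E_k]=k^p\,\exptn'[\Phi(z);z\in W]+O(pr^pk^{p-\alpha-c}).
\]

To evaluate the right side, put $\Delta=k^{-\epsilon_1/(d+2)}$. Cut $W$ by a grid of mesh $\Delta$, and also according to the value of $\lfloor\tau/\Delta\rfloor$. This produces $O(\Delta^{-d-1})$ cells. Each is a difference of two nested convex sets, and $\Phi$ oscillates by $O(pr^p\Delta)$ on each. Apply \eqref{convex} to the cells, and use \eqref{r0} to extend the resulting integral from $W$ to $A$. We find
\[
\exptn'[T^pg(\log T,\Theta);E_k]=\Gamma_k(S_{k-1})+O(e^{-cp}r^pk^{p-\alpha}),
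\]
where, for real $t>0$,
\[
\Gamma_t(s)=t^{p-\alpha}\int_A\tau(z)^p\,\tf(z-s/t)\,g(\log(t\tau(z)),\hat z)\,dz .
\]
Since $\sum_{k\le T}k^{p-\alpha}\le T^{p-\beta}$, the total error is negligible by \eqref{negl}. Thus \eqref{sumk} differs negligibly from $\exptn\,\Xi$, where
\[
\Xi=\sum_{k_p\le k\le T}\Gamma_k(S_{k-1})\,\mathbf 1\{S_{k-1}/k\in F_\delta,\ \cN_{k-1}-(j-1)\in Y\}.
\]

\medskip\noindent\textbf{Step 3.} (Summing over the time of the jump.) We claim that on $\cG\cap\{T\ge r^2k_p\}$,
\begin{equation}\label{claim}
\Xi=T^{p-\beta}K_jg(\log T,\Theta)\,\mathbf 1\{\cN_{T-1}-(j-1)\in Y\}+O(e^{-cp}r^pT^{p-\beta}).
\end{equation}
Both $\Xi$ and the main term on the right are always $O(r^pT^{p-\beta})$. So the proposition follows from \eqref{claim}, from Lemma~\ref{lem:good}(i) with $p-\beta$ in place of $p$, and from \eqref{negl}.

Fix $v_0<1$ such that $v_0>\max(1/\lambda,r_0/r)$ and $v^{-1}F_{\delta/2}\subset F_{3\delta/4}$ for $v\in[v_0,1]$. The terms with $k\le v_0T$ contribute $O(r^p(v_0T)^{p-\beta})$ to $\Xi$. For $v_0T<k\le T$, flatness and Lemma~\ref{lem:good}(ii) give
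\[
S_{k-1}=T\Theta+O(T^{1-\eta}),\qquad S_{k-1}/k\in F_\delta,\qquad\cN_{k-1}=\cN_{T-1}.
\]
On $\{T/r\le t\le T,\ |s|\le CT\}$, the function $\Gamma_t(s)$ is $O(r^pT^{p-\alpha})$ and has Lipschitz constant $O(pr^pT^{p-\alpha-1})$ in $(t,s)$. Within the error allowed in \eqref{claim}, we may therefore replace $\sum_{v_0T<k\le T}\Gamma_k(S_{k-1})$ by $\int_{v_0T}^T\Gamma_t(T\Theta)\,dt$. After the substitutions $t=vT$ and $w=vz$, this integral is
\[
T^{p-\beta}\int_{v_0}^1\int_{vA}\tau(w)^p\,v^{-\alpha-d}\,\tf\Big(\frac{w-\Theta}v\Big)\,g(\log T+\log\tau(w),\hat w)\,dw\,dv .
\]
Here, and in the integral defining $T^{p-\beta}K_jg$, the region $\tau(w)\le v_0r$ contributes $O((v_0r)^pT^{p-\beta})$.

If $\tau(w)>v_0r$, then $\sigma(w)>v_0$ and $\tau(w)>1$. So the $v\in[v_0,1]$ with $w\in vA$ are exactly those with $\sigma(w)\le v\le1$. For these $v$, both $w$ and $w/v$ lie in $W$ by \eqref{r0}, and both $\Theta$ and $\Theta/v$ lie in $F_\delta$. The homogeneity of $f$ then gives $v^{-\alpha-d}\tf((w-\Theta)/v)=\tf(w-\Theta)$. Integration over $v$ produces the factor $(1-\sigma(w))_+$, and \eqref{claim} follows.
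\end{proof}

\subsection{Iterating the recursion}

In this subsection $g$ is a function of $x\in\R$ alone. Let $K_{j,N}=K_{j+1}\cdots K_N$, with $K_{N,N}$ the identity. These operators commute with translations in $x$, and $Z_N=K_{0,N}1(0,z_0)$. We use polar coordinates $z=e^s\theta'$ on $\cC$, with $\tau(\theta')=1$. In these coordinates Lebesgue measure is $e^{sd}\,ds\,\fm(d\theta')$ for a finite measure $\fm$.

\medskip\noindent\textbf{Step 1.} (Bounds.) The variable $\theta$ enters $K_{j,N}g(x,\theta)$ through at most one factor $\tf$, which is Lipschitz and $\asymp1$. Therefore
\begin{equation}\label{b1}
\frac{Z_j}{Z_{j-1}}\asymp w_j,\qquad K_{j,N}1\asymp\frac{Z_N}{Z_j},\qquad\|K_{j,N}g\|\le C\,\frac{Z_N}{Z_j}\,\|g\| .
\end{equation}
We also have the smoothing estimate
\begin{equation}\label{b2}
\|K_{j,N}g\|\le Cj^{d+2}\,\frac{Z_N}{Z_j}\,\|g\|_{L^1},\qquad1\le j<N .
\end{equation}
To see this, let $G=K_{j+1,N}|g|$. Then $G(x,\theta)\le CG(x,z_0)$ and $\int G(x,z_0)\,dx\le C\|g\|_{L^1}Z_N/Z_{j+1}$. With respect to $dx'\,\fm(d\theta')$, the operator $K_{j+1}$ has the kernel
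\[
e^{(\beta(j+1)+d)s}\,(1-e^s\sigma(\theta'))_+\,\tf(e^s\theta'-\theta),\qquad s=x'-x .
\]
This kernel vanishes for $e^s\ge r$. As a function of $(s,\theta)$ it has norm at most $Cjr^{\beta j}\le Cj^{d+2}w_{j+1}$, by Lemma~\ref{lem:weights}. This proves \eqref{b2}.

Telescoping Proposition~\ref{prop:step} gives, for $N>J$,
\begin{equation}\label{tele}
|\pi_N^Y(g)-\pi_J^Y(K_{J,N}g)|\le C\sum_{j=J+1}^Ne^{-cj}M(\beta j)\,\|K_{j,N}g\| .
\end{equation}
Take $g=1$ and $Y=\mathbb Z$, and put $\varrho_j=M(\beta j)/Z_j$. By \eqref{b1}, $\varrho_N$ is within $Ce^{-cJ}\max_{J<j\le N}\varrho_j$ of a number in $[c\varrho_J,C\varrho_J]$. Fixing $J$ large, we get first $\sup_{N>J}\varrho_N\le2C\varrho_J$ and then $\inf_{N>J}\varrho_N\ge c\varrho_J/2$. Hence $M(\beta j)\asymp Z_j$.

We shall test against the function $g_N^0(x)=pe^{-px}\mathbf 1\{x>0\}$, where $p=\beta N$, because
\begin{equation}\label{test}
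\pi_N\big(g_N^0(\cdot-\log t)\big)=\beta N\,t^{\beta N}\,\prob(T>t).
\end{equation}
Linear interpolation on $[0,p^{-2}]$, respectively on $[-p^{-2},0]$, gives Lipschitz functions $0\le g_N^-\le g_N^0\le g_N^+$. Let $g_N$ denote either sequence. Then $\|g_N\|\le CN^3$, $\int g_N\to1$, and the mass of $g_N$ concentrates at $0$. By \eqref{b1}--\eqref{tele}, there is $c_1>0$ such that
\begin{equation}\label{cauchy}
Z_N^{-1}\,|\pi_N^Y(g)-\pi_J^Y(K_{J,N}g)|\le Ce^{-c_1J},\qquad N>J\ge1,
\end{equation}
whenever $\|g\|\le1$ or $g$ is a translate of $g_N$. In the second case we use \eqref{b2} for $j<N$, and the bound $CN^3e^{-cN}$ for the term $j=N$.

\medskip\noindent\textbf{Step 2.} (The centered shortfalls converge.) Let $\Q_N$ be the law of $(z_1,\dots,z_N)$ whose density is the integrand in \eqref{ZN} divided by $Z_N$. Read backwards, this sequence is a Markov chain. Its transition from $z_{j+1}$ to $z_j$ is proportional to $\tf(z_{j+1}-\hat z_j)\,\Q_j(dz_j)$. This does not depend on $N$, and it has density $\asymp1$ with respect to $q_j$. Likewise, the law of $z_N$ has density $\asymp1$ with respect to $q_N$.

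By Doeblin's coupling, for $N'\ge N\ge j$ the laws of $(z_1,\dots,z_j)$ under $\Q_N$ and $\Q_{N'}$ differ by at most $Ce^{-c(N-j)}$ in total variation. So there is a limit law $\Q$ on infinite sequences, with the same backward transitions, and the same bound holds with $\Q$ in place of $\Q_{N'}$.

Let $D_j=D(z_j)$. We have $0\le\Q[D_i\mid z_{i+1}]\le Cq_i(D)$, and every further transition contracts oscillations by a fixed factor. Thus
\[
|\operatorname{Cov}_\Q(D_i,D_j)|\le Ce^{-c(j-i)}q_i(D)\,q_j(D),\qquad i<j .
\]
By Lemma~\ref{lem:weights}, the sums $R_{J,N}=\sum_{J<j\le N}(\Q D_j-D_j)$ converge in $L^2(\Q)$ to a limit $R_J$ as $N\to\infty$, and $R_J\to0$ in $L^2(\Q)$ as $J\to\infty$. The last $\lfloor\sqrt N\rfloor$ terms of $R_{J,N}$ have total $L^1$ norm $o(1)$ under both $\Q_N$ and $\Q$. On the other coordinates these two laws are $o(1)$ apart in total variation. So for bounded measurable $H$ and bounded Lipschitz $\phi$,
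\begin{equation}\label{weak}
\Q_N[H(z_{J+1})\phi(R_{J,N})]\to\Q[H(z_{J+1})\phi(R_J)].
\end{equation}

Put $b_N=\sum_{j\le N}(h-\Q D_j)$, so that $b_N-b_{N-1}\to h$. Put also
\[
H_J(\theta,z)=\tf(z-\theta)\big/\Q_J[\tf(z-\hat z_J)]\asymp1 .
\]
Directly from the definitions,
\[
K_{J,N}g(x,\theta)=\frac{Z_N}{Z_J}\,\Q_N\big[H_J(\theta,z_{J+1})\,g(x+b_N-b_J+R_{J,N})\big].
\]
By \eqref{weak} and dominated convergence, as $N\to\infty$,
\begin{equation}\label{muJ}
\frac{\pi_J\big(K_{J,N}[\phi(\cdot-b_N)]\big)}{Z_N}\to
\mu_J(\phi):=\int\frac{\pi_J(dx,d\theta)}{Z_J}\,\Q\big[H_J(\theta,z_{J+1})\,\phi(x-b_J+R_J)\big].
\end{equation}
Here $\mu_J$ is a measure on $\R$ of total mass $\asymp1$.

\medskip\noindent\textbf{Step 3.} (A local limit theorem.) Define
\[
\psi_N(y)=Z_N^{-1}\pi_N\big(g_N(\cdot-b_N-y)\big),\qquad
\psi_{J,N}(y)=Z_N^{-1}\pi_J\big(K_{J,N}[g_N(\cdot-b_N-y)]\big).
\]
By \eqref{b2}, $\|\psi_{J,N}\|\le CJ^{d+2}$ for all $N>J$. If $\phi$ is Lipschitz with compact support, then $\phi*g_N\to\phi$ uniformly, so \eqref{muJ} gives $\int\phi\,\psi_{J,N}\to\mu_J(\phi)$. By the Arzel\`a--Ascoli theorem, $\mu_J$ has a continuous density $\psi^J$, and $\psi_{J,N}\to\psi^J$ locally uniformly.

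By \eqref{cauchy}, $|\psi_N-\psi_{J,N}|\le Ce^{-c_1J}$. Hence $\psi_N$ converges locally uniformly to a continuous function $\psi\ge0$, and
\begin{equation}\label{psiJ}
\sup_y|\psi(y)-\psi^J(y)|\le Ce^{-c_1J}.
\end{equation}
In particular, $\psi$ is the same for $g_N^+$ and $g_N^-$. Now \eqref{test} yields
\begin{equation}\label{llt}
\frac{\beta N\,t^{\beta N}}{Z_N}\,\prob(T>t)=\psi(\log t-b_N)+o(1),
\end{equation}
uniformly for $\log t-b_N$ in compact sets. Integrating $\psi_N$ against a compactly supported Lipschitz function $\phi$ also gives
\begin{equation}\label{vague}
Z_N^{-1}\pi_N\big(\phi(\cdot-b_N)\big)\to\int\phi\,\psi .
\end{equation}
By \eqref{cauchy}, \eqref{muJ} and \eqref{vague}, $|\int\phi\,\psi-\mu_J(\phi)|\le Ce^{-c_1J}\|\phi\|$. Let $\phi\uparrow1$ with $\|\phi\|\le2$. We get $\int\psi\ge c-Ce^{-c_1J}$ for every $J$, so $\psi$ is not identically zero.

\medskip\noindent\textbf{Step 4.} (Positivity spreads to the left.) Suppose that $\psi(y_0)>0$, and let $0<u<c_1/(2\beta)$. We show that $\psi(y_0-u)>0$. In this step $c'$ denotes positive constants that may depend on $u$ and $y_0$.

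Under $q_j$, the density of $D$ at $v>0$ is
\[
w_j^{-1}(re^{-v})^{\beta j+d}\int\big(1-re^{-v}\sigma(\theta')\big)_+\,\fm(d\theta').
\]
The integral is non-decreasing in $v$. It is positive for every $v>0$, because $q_j(D\le v)\to1$. Since $w_j\le Cr^{\beta j}$, the density is at least $c'e^{-2\beta uj}$ on $[u/2,2u]$.

Under $\Q$, the conditional law of $z_{J+1}$ given all later coordinates dominates $cq_{J+1}$. So $\mu_J$ dominates a fixed multiple of the distribution of
\[
(x-b_J)+(\Q D_{J+1}+R_{J+1})-D(z)
\]
under the product measure $Z_J^{-1}\pi_J(dx,d\theta)\otimes\Q\otimes q_{J+1}(dz)$. Let $J$ be large. By \eqref{vague}, the first bracket is within $u/8$ of $y_0$ on a set of measure at least $c'$. The second bracket is within $u/8$ of $0$ with probability at least $1/2$. Hence $\psi^J\ge c'e^{-2\beta uJ}$ on the interval of radius $u/8$ around $y_0-u$. By \eqref{psiJ},
\[
\psi(y_0-u)\ge c'e^{-2\beta uJ}-Ce^{-c_1J},
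\]
which is positive for large $J$. Repeating the argument shows that $\psi>0$ on $(-\infty,y_0]$.

\medskip\noindent\textbf{Step 5.} (Periodicity.) Apply \eqref{llt} at $t=e^{b_N+y}$, once with $N$ and once with $N-1$. Since $Z_N/Z_{N-1}=t_N^\beta$, we get
\begin{equation}\label{compare}
\frac N{N-1}\,e^{\beta(y+b_N-\log t_N)}\big(\psi(y+h)+o(1)\big)=\psi(y)+o(1).
\end{equation}
Taking $y\le y_0-h$ shows that $b_N-\log t_N$ has a finite limit $b_*$. In particular $t_{N+1}/t_N\to r$.

Put $\psi_*(y)=\psi(y-b_*)$. Letting $N\to\infty$ in \eqref{compare} gives $\psi_*(y+h)=e^{-\beta y}\psi_*(y)$ for all $y\in\R$. As $\psi_*$ is positive on a half-line, it is positive everywhere. The same identity shows that
\[
\Psi(y)=\beta^{-1}r^{\beta y(y-1)/2}\,\psi_*(hy)
\]
has period $1$. For $t=t_Nr^y$, the right side of \eqref{llt} is $\psi_*(hy)+o(1)$. This is \eqref{main}. \qed

\section{Remaining proofs}\label{sec:rest}

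We first supply the three results used in Section~\ref{sec:proof}, and then derive the consequences of Theorem~\ref{thm:main}.

\subsection{Proofs of the auxiliary results}\label{sec:aux}

\begin{proof}[\bf Proof of Lemma~\ref{lem:flat}]
We use the standard truncation argument; see \cite{Nag}. Fix $1<\alpha'<\min(\alpha,2)$, and let $\eta$ satisfy $\eta<(\alpha'-1)(1-2\eta)$ and $\beta_\eta>0$. Put $u=t^{1-2\eta}$ and $\bar X_i=X_i\mathbf 1\{|X_i|\le u\}$. By \eqref{standing},
\[
|\exptn\bar X_1|\le Cu^{1-\alpha'}=o(t^{-\eta}),\qquad\exptn|\bar X_1|^2\le Cu^{2-\alpha'}=o(ut^{-\eta}).
\]
Apply Bernstein's inequality to each coordinate. Outside an event of probability $Ct\exp(-ct^\eta)$, all partial sums of the $\bar X_i$ up to time $C_0t$ have norm at most $t^{1-\eta}/2$. In that case the walk is $t$-flat on $I$ if no step up to time $C_0t$ exceeds $u$ in norm, and nearly $t$-flat if at most one does. The probability of at least one such step is at most $C_0t\,\prob(|X|>u)\le t^{-\beta+2\alpha\eta+o(1)}$. The probability of at least two is at most the square of this bound.
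\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:weights}]
By concavity of $\tau$, the homothety with centre $rz_0$ and ratio $1/s$ maps $\{z\in A:\tau\ge r-su\}$ into $\{z\in A:\tau\ge r-u\}$. Hence $V(su)\le s^dV(u)$. Since $V(r)=\operatorname{Leb}(A)$, it follows that $V(u)\ge cu^d$ for $u\le1$.

Let $p=\beta j$ be large. On the set $(1-1/p)\{z\in A:\tau\ge r-1/p\}$ we have $\omega_j\ge cr^p/p$. This gives $w_j\ge cr^pV(1/p)/p$. For the upper bound, use $1-\sigma\le1-\tau/r$ and split $A$ according to the value $i=\lfloor p(r-\tau)\rfloor+1$. The region $\tau<1$ contributes $O(1)$, so
\[
w_j\le C+\sum_{i\ge1}r^pe^{-(i-1)/r}\,\frac i{rp}\,i^d\,V(1/p)\le Cr^p\,\frac{V(1/p)}p .
\]
As $V(1/p)\asymp V(1/j)$, both estimates for $w_j$ follow. They imply $q_j(D>u)\le\min(1,Cj^{d+1}e^{-\beta ju})$, which integrates to the bound on $q_j(D^2)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:log}]
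\emph{Upper bound.} Let $\lambda>r$ and $m=\lfloor n/\lambda\rfloor$. On $\{T>n\}$ we have $\ell(S_n-S_m)\ge n-rm\ge cn$, so for large $n$ the walk is not $n$-flat on $[m,n]$. Hence $P_n\le n^{-\beta_\eta}P_m$. Iteration gives
\[
\log P_n\le-\frac{\beta_\eta}{2\log\lambda}(\log n)^2+O(\log n).
\]
Now let $\eta\downarrow0$ and $\lambda\downarrow r$.

\emph{Lower bound.} Fix $\lambda\in(1,r)$ and $z\in\mathcal H$ with $z,\lambda z\in A^\circ$. Suppose that $s>1$ and that $w$ and $w+(s-1)z$ lie in $A^\circ$. Put $w'=(w+(s-1)z)/s\in A^\circ$ and $n'=\lceil sn\rceil$. We claim that for each small $\epsilon>0$, uniformly on $\{T>n,\ |S_n/n-w|\le\epsilon\}$,
\begin{equation}\label{block}
\prob\big(T>n',\ |S_{n'}/n'-w'|\le\epsilon\ \big|\ X_1,\dots,X_n\big)\ge n^{-\beta-o(1)}.
\end{equation}
For $n<k\le(1+\epsilon)n$, consider the event that $|X_k/n-(s-1)z|<(s-1)\epsilon/2$ and that the walk is $n$-flat on $[n,k-1]$ and on $[k,n']$. For large $n$ these events are disjoint, and each has probability at least $n^{-\alpha-o(1)}$. On each of them, the average is within $O(\epsilon)$ of $w$ during $[n,k-1]$. During $[k,n']$ it is within $O(\epsilon)$ of the segment $[w',sw']\subset A^\circ$. Finally,
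\[
|S_{n'}-n'w'|\le\epsilon n+(s-1)\epsilon n/2+o(n)\le\epsilon n' .
\]
This proves \eqref{block}.

Fix an $\epsilon$ that is admissible for $w=w'=z$ and $s=\lambda$. Take $w_0\in A^\circ$ in the support of $X$. For every $n$, the average stays in any prescribed ball around $w_0$ up to time $n$ with positive probability. Choose $s>1$ so close to $1$ that $w+(s-1)z\in A^\circ$ for all $w\in[w_0,z]$. Since $w'-z=(w-z)/s$, finitely many applications of \eqref{block}, with a smaller tolerance, show that
\[
\prob(T>n_0,\ |S_{n_0}/n_0-z|\le\epsilon)>0
\]
for some arbitrarily large $n_0$. Now iterate \eqref{block} with $w=z$ along $n_{i+1}=\lceil\lambda n_i\rceil$, and use the monotonicity of $P_n$. This gives $\log P_n\ge-(\beta+o(1))(\log n)^2/(2\log\lambda)$. Let $\lambda\uparrow r$.

\emph{The condition under {\rm(H)}.} In this case $z_0\in U\subset\mathcal H$. Take $w\in A^\circ$ and $z=(1-u)z_0+uw$. For small $u>0$ we have $z\in U\cap A^\circ$ and $\sigma(z)\le(1-u)/r+u<1/\lambda$. So $\lambda z$ lies strictly between $z\in A^\circ$ and $z/\sigma(z)\in A$, and therefore $\lambda z\in A^\circ$.
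\end{proof}

\subsection{Proofs of Corollary~\ref{cor:volume} and Theorem~\ref{thm:jumps}}

\begin{proof}[\bf Proof of Corollary~\ref{cor:volume}]
By \eqref{b1} and Lemma~\ref{lem:weights}, $\log t_N=hN+O(\log N)$. So $N=N(n)$ satisfies $N=\log_rn+O(\log\log n)$. For $j\le N$ we have $V(1/N)\le V(1/j)\le(N/j)^dV(1/N)$, and $\sum_{j\le N}\log(N/j)=O(N)$. Hence
\[
\log Z_N=\tfrac12\beta hN^2+N\log\big(V(1/N)/N\big)+O(N).
\]
Theorem~\ref{thm:main} gives $\log P_n=\log Z_N-\beta N\log n+O(\log N)$. It remains to note that $V(1/N)\asymp V(1/\log n)$, that $\log V(1/N)=O(\log N)$, and that
\[
\tfrac12\beta hN^2-\beta N\log n=-\frac\beta{2h}(\log n)^2+O\big((\log\log n)^2\big).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:jumps}]
Let $N=N(n)$ and $Y=\{i\in\mathbb Z:|i|>m\}$. By Theorem~\ref{thm:main}, $Nn^{\beta N}P_n\asymp Z_N$. Apply \eqref{cauchy} and \eqref{b2} to $g_N^+(\cdot-\log n)$. For $N>J$ this gives
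\[
\prob\big(|\cN_{T-1}-N|>m\ \big|\ T>n\big)\le CJ^{d+2}\,\pi_J^Y(1)/Z_J+Ce^{-c_1J}.
\]
Choose $J$ to make the second term small. The first term then tends to $0$ as $m\to\infty$, by dominated convergence. So $\cN_{T-1}-N$ is tight. By independence and $\exptn|X|<\infty$,
\[
\prob(\cN_{T-1}\ne\cN_n\mid T>n)\le\sum_{i>n}\prob(|X|>\delta_0i)\to0 .
\]
This proves the first assertion. For the second, fix $s\ge0$ and apply \eqref{main} with the same $N$ at $t=n$ and at $t=n(1+s/(\beta\log_rn))$. Since $N\sim\log_rn$, the ratio of the second probability to the first tends to $e^{-s}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:explicit} and Corollary~\ref{cor:one}}

Let $C_b^3$ be the space of functions with bounded continuous derivatives up to order three.

\medskip\noindent\textbf{Step 1.} (Laplace's method.) There are a finite positive measure $\fm_0\ne0$ on $F$ and a bounded linear functional $\fm_1$ on $C_b^3(\R^{2d})$ such that, as $p\to\infty$,
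\begin{equation}\label{laplace}
\frac{p^\gamma}{r^p}\int_\cC\tau^p(1-\sigma)_+\,\phi(z,\hat z)\,dz
=\int_F\phi(r\theta,\theta)\,\fm_0(d\theta)+\frac{\fm_1(\phi)}p+O\big(p^{-3/2}\|\phi\|_{C_b^3}\big).
\end{equation}
To prove this, write $z=vw$ with $\sigma(w)=1$ and $0<v\le1$. The weight becomes $v^{p+d-1}(1-v)\tau(w)^p$. The substitution $1-v=v'/p$ gives a factor $p^{-2}$ and corrections in integer powers of $1/p$. It remains to treat the variable $w$.

In case (a), the surface $\{\sigma=1\}$ is a union of facets of $A$, and $\tau$ is a minimum of finitely many linear forms. Split the surface into $(d-1)$-simplices on which $\tau$ is affine. Simplices that miss $rF$ contribute an exponentially small amount. On any other simplex, $\{\tau=r\}$ is a face, of dimension $k$ say, and
\[
\tau=r-\sum_{i=1}^{d-1-k}a_is_i ,
\]
where $a_i>0$ and the $s_i$ are the barycentric coordinates of the remaining vertices. Substitute $s_i=s_i'/p$ and apply Taylor's formula. After division by $r^p$, the simplex contributes $p^{-(d+1-k)}$ times an expansion in $1/p$, whose leading coefficient is a non-zero positive measure on that face. These faces cover $rF$, so the largest $k$ is $\dim F$. This gives \eqref{laplace}.

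In case (b), $F=\{z_0\}$ by strict convexity. The tangent hyperplanes at $z_0$ and $rz_0$ are $\{\ell=1\}$ and $\{\ell=r\}$. They are transversal to the ray through $z_0$, so $\sigma$ and $\tau$ are smooth near this ray. For $u\in\ker\ell$, positive curvature shows that $\tau(z_0+u)$ has a non-degenerate maximum and $\sigma(z_0+u)$ a non-degenerate minimum at $u=0$. Put $w=(z_0+u)/\sigma(z_0+u)$. Then $\tau(w)$ has a non-degenerate maximum $r$ at $u=0$. By \eqref{compact}, it is bounded away from $r$ outside any neighbourhood of $u=0$. The substitution $u=u'/\sqrt p$ gives the factor $p^{-(d-1)/2}$. In Taylor's formula, the term of relative order $p^{-1/2}$ is odd in $u'$ and integrates to zero. This again gives \eqref{laplace}.

\medskip\noindent\textbf{Step 2.} (Asymptotics of $Z_N$.) Let $K_j$ act on functions of $\theta$ alone. Apply \eqref{laplace} to $\phi(z,\theta')=\tf(z-\theta)g(\theta')$ and to its derivatives in $\theta$. In operator norm on $C_b^3(\R^d)$, with $p=\beta j$, we obtain
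\begin{equation}\label{operator}
p^\gamma r^{-p}K_j=L+p^{-1}L_1+O(p^{-3/2}),\qquad Lg(\theta)=\int_F\tf(r\theta'-\theta)\,g(\theta')\,\fm_0(d\theta').
\end{equation}
Here $L_1$ is the bounded operator given by $L_1g(\theta)=\fm_1(\phi)$.

The kernel of $L$ lies between two positive constants. By the Perron--Frobenius theorem for such kernels \cite{Bir}, there are $\Lambda_0>0$, a function $\varphi\asymp1$ and a probability measure $\nu$ on $F$ such that $L\varphi=\Lambda_0\varphi$, $\nu(\varphi)=1$ and
\[
\Lambda_0^{-l}L^lg=\nu(g)\,\varphi+O(e^{-cl}\|g\|_\infty)
\]
in supremum norm. Since $L$ maps bounded functions boundedly into $C_b^3$, we have $\varphi\in C_b^3$, and the estimate also holds in $C_b^3$ for $l\ge1$.

We now argue as in the discrete Levinson theory \cite{BL}. Let $\nu_N$ be the law of $\hat z_N$ under $\Q_N$. Then
\begin{equation}\label{forward}
Z_N\,\nu_N(g)=Z_{N-1}\,\nu_{N-1}(K_Ng).
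\end{equation}
Let $l=\lfloor\sqrt N\rfloor$. The powers of $L/\Lambda_0$ are bounded, so a product of $l$ operators of the form $L/\Lambda_0+O(1/N)$ equals $(L/\Lambda_0)^l+O(N^{-1/2})$. Iterate \eqref{forward} $l$ times, for $g$ and for $1$, and divide. This gives $\nu_N(g)=\nu(g)+O(N^{-1/2})$ for each $g\in C_b^3$. Taking $g=\varphi$ in \eqref{forward} and using \eqref{operator}, we find
\begin{equation}\label{quotient}
\frac{Z_N\,\nu_N(\varphi)}{Z_{N-1}\,\nu_{N-1}(\varphi)}=\Lambda\,r^{\beta N}N^{-\gamma}\Big(1+\frac{c_*}N+O(N^{-3/2})\Big),
\end{equation}
where we set
\begin{equation}\label{constants}
\Lambda=\frac{\Lambda_0}{\beta^\gamma},\qquad c_*=\frac{\nu(L_1\varphi)}{\beta\Lambda_0},\qquad\chi=c_*-1-\frac\gamma2 .
\end{equation}
Hence $Z_N\sim C_*\Lambda^Nr^{\beta N(N+1)/2}(N!)^{-\gamma}N^{c_*}$ for some $C_*>0$.

\medskip\noindent\textbf{Step 3.} (Substitution in Theorem~\ref{thm:main}.) Write $N=N(n)$, $\kappa=\kappa_n$ and $\kappa^0=\log_rn$. We have $t_N^\beta\sim\Lambda r^{\beta N}N^{-\gamma}$ and $N\sim\kappa^0$. So $y=\log_r(n/t_N)$ equals $\kappa-N+o(1)$, and in particular $N=\kappa+O(1)$. By Stirling's formula,
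\[
\log\frac{Z_N}{Nn^{\beta N}}=G(N)+\chi\log\log n+\text{const}+o(1),
\]
where
\[
G(x)=x\log\Lambda+\tfrac12\beta h\,x(x+1)-\gamma x\log x+\gamma x-\beta h\kappa^0x .
\]
By definition, $\beta h\kappa=\beta h\kappa^0+\gamma\log\kappa^0-\log\Lambda$. So $G'(x)=\beta h(x-\kappa+\frac12)+o(1)$ for $x=\kappa+O(1)$. It follows that
\[
G(N)=G(\kappa)-\tfrac12\beta h\,y(1-y)+o(1),
\]
and the term in $y$ cancels the factor $r^{\beta y(1-y)/2}$ in \eqref{main}. Finally,
\[
G(\kappa)=-\tfrac12\beta h\,\kappa(\kappa-1)+\gamma\kappa-\gamma\kappa\log\frac\kappa{\kappa^0}
=-\tfrac12\beta h\,\kappa(\kappa-1)+\gamma\kappa^0+o(1).
\]
Since $\Psi(y)\sim\Psi(\kappa)$, Theorem~\ref{thm:explicit} follows. \qed

\begin{proof}[\bf Proof of Corollary~\ref{cor:one}]
Assumption (H) holds with $U=(0,\infty)$ and $f(z)=\alpha c_+z^{-\alpha-1}$. Here $\tau(z)=z/a$, $\sigma(z)=z/b$ and $\hat z=a$. So $\nu_N=\delta_a$ and, with $p=\beta N$,
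\begin{align*}
\frac{Z_N}{Z_{N-1}}&=br^p\int_0^1v^p(1-v)\,\tf(bv-a)\,dv\\
&=b\,f(b-a)\,r^p\Big(\frac1{(p+1)(p+2)}+\frac{(\alpha+1)b}{b-a}\cdot\frac2{p^3}+O(p^{-4})\Big).
\end{align*}
Comparison with \eqref{quotient} gives $\Lambda=bf(b-a)/\beta^2$ and $\beta c_*=2(\alpha+1)b/(b-a)-3$. By \eqref{constants}, $\chi=c_*-2$.
\end{proof}

\end{document}
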